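\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\h{\boldsymbol{h}}
\def\G{\mathcal{G}}
\def\Err{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[A priori bounds beyond the exponent $n/(n-1)$]{Mesh-independent a priori bounds for finite difference equations beyond the exponent $n/(n-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B45, 35B53, 39A14}
\keywords{finite difference equations, a priori bounds, critical exponent, Liouville theorem}

\begin{abstract}
We study non-negative solutions of
$$
-\Delta_h u=f(x,u)\mbox{ in }\Omega_h,\quad u=0\mbox{ on }\partial\Omega_h
$$
on a discretized box of dimension $n\ge2$. McKenna, Reichel and Verbitsky obtained mesh-independent $L^\infty$-bounds for growth exponents $p<\frac n{n-1}$ and asked whether such bounds fail for $f=u^p$ with $p>\frac n{n-1}$. We show that for $f=u^p$, and for all nonlinearities asymptotic to a power, the bounds hold in the larger range $1<p<\frac{4n+3}{4n-3}$, with no restriction on the anisotropy of the mesh. The main tool is a Liouville theorem on discrete and semi-discrete orthants. For general nonlinearities we extend the earlier result to small multiples of $u^{n/(n-1)}$ and show that no faster order of growth can be allowed. We also prove blow-up for $f=u^p$ if $n=2$, $p\ge5$ or $n=3$, $p\ge3$.
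\end{abstract}

\maketitle

\section{Introduction}

This paper asks how fast a nonlinearity may grow before a finite difference scheme acquires positive solutions that blow up under mesh refinement. Let $n\ge2$, let $\Omega=(a_1,b_1)\times\ldots\times(a_n,b_n)$ be a bounded box, and consider
\begin{equation}\label{basic}
-\Delta_hu=f(x,u)\mbox{ in }\Omega_h,\quad u=0\mbox{ on }\partial\Omega_h,
\end{equation}
where $\Delta_h$ is the finite difference Laplacian with mesh sizes $h=(h_1,\ldots,h_n)$. Put
$$
p^*=\frac n{n-1},\qquad \lambda_1=\sum_{i=1}^n\frac{\pi^2}{(b_i-a_i)^2}.
$$
McKenna, Reichel and Verbitsky \cite[Theorem 2]{MRV} adapted the method of Brezis and Turner \cite{BT} to \eqref{basic}. They proved that non-negative solutions are bounded independently of $h$ if $f\ge0$ and $\lambda s-C_1\le f(x,s)\le C_2s^p+C_3$ with $\lambda>\lambda_1$ and $1<p<p^*$. They expected $p^*$ to be critical, and asked in \cite[Section 6(iv)]{MRV} whether there are unbounded sequences of solutions for $f(x,s)=s^p$ with $p>p^*$.

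\medskip

Another approach is the rescaling method of Gidas and Spruck \cite{GS}, which reduces a priori bounds to Liouville theorems. For a priori bounds and Liouville theorems for difference equations see also the theses of Verbitsky \cite{V} and Hauser \cite{H}. This approach meets the same exponent. Rescaling at a corner leads to the orthant $\N^n$, and $p^*$ is the Serrin exponent of that orthant: above it the inequality $-\Delta u\ge u^p$ has positive solutions, cf.\ Gu, Hao, Huang and Sun \cite[Section 9]{GHHS} for $n\ge3$. In the continuous case one passes this threshold by moving planes or by Pohozaev's identity, but these tools do not carry over directly to a lattice.

\medskip

Accordingly, little is known about non-existence for lattice equations above the Serrin exponent, see Chen, Hua and Zhou \cite{CHZ}. Recently Garay and Novoa \cite{GN} showed by compactness that on $\Z^n$, $n\ge3$, non-existence persists in some unspecified interval above $\frac n{n-2}$. They also constructed solutions for $p$ slightly below $\frac{n+2}{n-2}$. We know of no a priori bound for \eqref{basic} with $p>p^*$. Our main result provides one in an explicit range.

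\begin{theorem}[A priori bounds beyond $p^*$]\label{main}
Let $n\ge2$ and
$$
1<p<p_n:=\frac{4n+3}{4n-3}.
$$
Suppose that $f:\Omega\times[0,\infty)\to\R$ satisfies
\begin{itemize}
\item[(i)] $f$ is bounded on bounded sets,
\item[(ii)] $f(x,s)/s^p\to Q(x)$ as $s\to\infty$, uniformly in $x\in\Omega$, where $Q:\overline\Omega\to(0,\infty)$ is continuous.
\end{itemize}
Then there is $\overline M$ such that $\|u\|_\infty\le\overline M$ for every mesh $h$ and every non-negative solution $u$ of \eqref{basic}.
\end{theorem}

For nonlinearities that are only subject to upper and lower bounds, as in \cite{MRV}, we determine the admissible order of growth.

\begin{theorem}[Optimal growth for general nonlinearities]\label{general}
Let $n\ge2$.
\begin{itemize}
\item[(a)] Let $f\ge0$ satisfy $\lambda s-C_1\le f(x,s)\le C_2s^{p^*}+C_3$ with $\lambda>\lambda_1$ and $C_1,C_2,C_3>0$. Put $\Lambda=\big(C_1\lambda_1|\Omega|^2/(\lambda-\lambda_1)\big)^{1/(n-1)}$. If $C_2\Lambda<1$, then every non-negative solution of \eqref{basic} satisfies
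$$
\|u\|_\infty^{p^*}\le\frac{C_3\Lambda}{1-C_2\Lambda}.
$$
\item[(b)] Let $\Omega=(0,1)^n$ and let $\omega:[0,\infty)\to[1,\infty)$ tend to infinity as $s\to\infty$. There is a convex non-decreasing $f=f(s)$ with $0\le f(s)\le\omega(s)s^{p^*}$ and $f(s)/s\to\infty$ for which \eqref{basic} has an unbounded sequence of positive solutions as $h\to0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Blow-up for pure powers]\label{blowup}
Let $\Omega=(0,1)^n$ and $f(x,s)=s^p$, where $n=2$, $p\ge5$ or $n=3$, $p\ge3$. For $h_1=\ldots=h_n=1/N$, $N\ge2$, problem \eqref{basic} has a positive solution with $\|u\|_\infty^{p-1}\ge nN^2$.
\end{theorem}

\noindent
{\bf Remarks.} (a) We have $p_n>p^*$ for every $n\ge2$. The exponent rises from $2$ to $\frac{11}5$ for $n=2$ and from $\frac32$ to $\frac53$ for $n=3$, and $(p_n-1)/(p^*-1)\to\frac32$ as $n\to\infty$. Thus the question from \cite{MRV} has a negative answer for $p^*<p<p_n$. By Theorem~\ref{blowup} the answer is positive for certain larger exponents that are still below the Sobolev exponent. We do not claim that $p_n$ is optimal, and our proof does not give a value for $\overline M$.

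(b) Theorem~\ref{general}(a) applies whenever the lower bounds hold and $f(x,s)\le C+o(s^{p^*})$ uniformly in $x$, so it contains \cite[Theorem 2]{MRV}. Part (b) shows that hypothesis (ii) of Theorem~\ref{main} cannot be replaced by the growth bounds used in \cite{MRV}, even for convex $f$ independent of $x$. For the optimality of the Brezis--Turner exponent in the continuous case see Souplet \cite{S}.

(c) The Liouville theorem behind Theorem~\ref{main} is related in spirit to the integral estimates of \cite{GS2}. We use a Picone-type identity for a solution $u$ and its translate $v$ by one mesh step, tested with a bounded function of $u/v$. Up to cut-off errors it shows that each coordinate direction contributes at most the fraction $\frac43\cdot\frac{p-1}{p+1}$ of $\sum u^p(-\Delta_hu)$. For $p<p_n$ these fractions add up to less than one.

\medskip

Section 2 introduces the meshes and their semi-discrete limits. Section 3 states three groups of inequalities, which are proved in the Appendix. Theorems \ref{main}, \ref{general} and \ref{blowup} are proved in Sections 4, 5 and 6, and Section 7 lists open questions.

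Throughout, $e_1,\ldots,e_n$ is the standard basis, $\delta_i=h_ie_i$, $\h=h_1\cdots h_n$, $s_+=\max\{s,0\}$ and $\N=\{1,2,\ldots\}$.

\section{Discrete and semi-discrete domains and Laplacians}

As in \cite{MRV}, a mesh for $\Omega$ is a vector $h\in(0,\infty)^n$ with $a_i,b_i\in h_i\Z$ and $b_i-a_i\ge2h_i$. We write $\R^n_h=h_1\Z\times\ldots\times h_n\Z$, $\Omega_h=\Omega\cap\R^n_h$, $\partial\Omega_h=\partial\Omega\cap\R^n_h$ and
$$
D_i^+u(x)=\frac{u(x+\delta_i)-u(x)}{h_i},\qquad
\Delta_iu(x)=\frac{u(x+\delta_i)-2u(x)+u(x-\delta_i)}{h_i^2},
$$
so that $\Delta_h=\sum_i\Delta_i$. Let $\G$ be the inverse of $-\Delta_h$ on $\Omega_h$ with zero boundary values. By the maximum principle it preserves positivity.

On an interval $(0,L)$ with mesh size $h$ the Dirichlet eigenfunctions are $\sin(k\pi x/L)$, $1\le k<L/h$, with eigenvalues
\begin{equation}\label{eig}
\nu_k=\frac4{h^2}\sin^2\frac{k\pi h}{2L}\in\Big[\frac{4k^2}{L^2},\frac{\pi^2k^2}{L^2}\Big].
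\end{equation}
The first eigenfunction on $\Omega_h$ is therefore $\phi(x)=\prod_i\sin\frac{\pi(x_i-a_i)}{b_i-a_i}$, and its eigenvalue $\lambda_{1,h}$ lies in $[4\lambda_1/\pi^2,\lambda_1]$. We put
$$
\|u\|_{q,\phi}=\Big(\sum_{x\in\Omega_h}|u(x)|^q\phi(x)\h\Big)^{1/q}.
$$

After rescaling an anisotropic mesh, some mesh sizes may tend to zero while others do not. We therefore also allow $h\in[0,\infty)^m$. If $h_i=0$, the $i$-th factor of $\R^m_h$ is $\R$, we set $\Delta_i=\partial_i^2$, and we call the direction $i$ \emph{continuous}. The other directions are \emph{discrete}. Integrals over subsets of $\R^m_h$ are taken with Lebesgue measure in the continuous directions and counting measure in the discrete ones. For a possibly empty set $I\subset\{1,\ldots,m\}$ we consider the orthant
$$
X=\{x\in\R^m_h:\ x_i>0\mbox{ for all }i\in I\}.
$$
For a discrete direction $j$ let $X^j=X-\delta_j$. This is $X$ if $j\notin I$, and it is $X$ together with its face $x_j=0$ if $j\in I$. For absolutely convergent integrals we have the summation rule
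\begin{equation}\label{parts}
\int_X\big(W(x-\delta_j)-W(x)\big)\zeta(x)=\int_{X^j}W(x)\big(\zeta(x+\delta_j)-\zeta(x)\big),
\end{equation}
provided $W$ or $\zeta$ vanishes on $X^j\setminus X$. If $W$ vanishes there, the right-hand integral may be taken over $X$.

\section{Inequalities}

The value of $p_n$ comes from the following lemma. Define two increasing $C^1$-functions $[0,\infty)\to[0,1)$, both vanishing at $0$, by
$$
\psi(r)=\begin{cases}\frac34r^{4/3},&r\le1,\\[2pt] 1-\frac14r^{-4},&r\ge1,\end{cases}
\qquad\chi(r)=\frac r{1+r}.
$$

\begin{lemma}[Two-point inequalities]\label{two}
Let $1<p\le3$ and $\kappa=\frac{p-1}{p+1}$. For $a\ge0$, $b>0$ put
$$
T=a^{p+1}-b^{p+1},\qquad B=a^pb-ab^p,\qquad E=(a^p-b^p)(a-b).
$$
Then
\begin{itemize}
\item[(i)] $|\psi(s)-\psi(r)|\le|1-r/s|$ for all $r\ge0$, $s>0$,
\item[(ii)] $(2\kappa T-B)\,\psi(a/b)\ge\frac34\kappa(E+T)$,
\item[(iii)] $B\,\chi(a/b)\le\kappa(E+\frac12T)$.
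\end{itemize}
\end{lemma}

The next estimate gives compactness whatever the ratios $h_i/h_j$ are. Its proof uses the reflection device of Brandt \cite{B}.

\begin{lemma}[Lipschitz estimate]\label{lip}
Let $h\in(0,\infty)^n$ and let $w:\R^n_h\to\R$ be bounded. Then $\|D_i^+w\|_\infty\le\|w-\Delta_hw\|_\infty$ for $i=1,\ldots,n$.
\end{lemma}

The last lemma is a version for discretized boxes of the estimates in weighted Lebesgue spaces from \cite{FSW}, \cite{QS}.

\begin{lemma}[Weighted estimates for linear equations]\label{linear}
Let $F:\Omega_h\to[0,\infty)$ and $1\le q<p^*$. Then, with $C_q$ depending only on $q$ and $\Omega$,
\begin{align}
\|\G F\|_\infty^{p^*}&\le\|F\|_\infty\big(|\Omega|\,\|F\|_{1,\phi}\big)^{1/(n-1)},\label{lin1}\\
\|\G F\|_{q,\phi}&\le C_q\|F\|_{1,\phi}.\label{lin2}
\end{align}
\end{lemma}

\section{Power-like case}

\begin{theorem}[Liouville theorem on orthants]\label{liouville}
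Let $n\ge2$, $1<p<p_n$, $1\le m\le n$, $h\in[0,\infty)^m$ and $I\subset\{1,\ldots,m\}$. Let $u:\R^m_h\to\R$ be bounded, continuous, odd in $x_i$ for each $i\in I$, and non-negative in $X$. If
$$
-\Delta_hu=|u|^{p-1}u\quad\mbox{in }\R^m_h
$$
in the sense of distributions in the continuous variables, then $u\equiv0$.
\end{theorem}

\noindent
{\bf Remark.} If all directions are discrete, a non-negative solution of the Dirichlet problem in $X$ satisfies $u^{p-1}\le2\sum_ih_i^{-2}$ and can be extended oddly. Hence for $1<p<p_n$ the Dirichlet problem for $-\Delta u=u^p$ has no positive solution on any of the sets $\N^k\times\Z^{n-k}$, $0\le k\le n$.

\begin{proof}
\emph{Step 1: Preliminaries.} For fixed values of the discrete variables, $u$ solves a Poisson equation in the continuous variables with uniformly bounded right-hand side. Interior estimates \cite{GT} give uniform $C^{1,\alpha}$-bounds. The right-hand side is then bounded in $C^{1,\alpha'}$ for some $\alpha'>0$. So the derivatives of $u$ up to order three in the continuous variables are continuous and bounded.

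If $u$ vanishes at a point of $X$, the strong maximum principle shows that it vanishes at all points of $X$ with the same discrete coordinates. The equation then forces it to vanish for the neighbouring values of the discrete coordinates, and hence everywhere. We may therefore suppose, for a contradiction, that $u>0$ in $X$.

Let $\kappa=\frac{p-1}{p+1}$. The assumption $p<p_n$ means $n\kappa<\frac34$, and it implies $p<3$. Fix $\varepsilon>0$ so small that
\begin{equation}\label{eps}
n\kappa<\frac34-\varepsilon,\qquad
2(p-1)-\frac{p-1}{1-\varepsilon}-\kappa^2\varepsilon^2\|u\|_\infty^{p-1}\ge\kappa p .
\end{equation}
This is possible because $p-1>\kappa p$. For $0<\sigma\le1$ let $\eta(x)=\exp(-\sigma\sum_j|x_j|)$. Constants $C$ below may depend on $u,h,p,\varepsilon$, but not on $\sigma$. We have $|\partial_j\eta|\le\sigma\eta$ in continuous directions and $|\eta(x\pm\delta_j)-\eta(x)|\le C\sigma\eta(x)$ in discrete ones. Put
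$$
\av{w}=\int_Xw\eta,\qquad P=\av{u^{2p}},\qquad L=\av{u^2},\qquad J_i=-\av{u^p\Delta_iu}.
$$
By the equation, $P=J_1+\ldots+J_m$. We write $\Err$ for any quantity with
$$
|\Err|\le C\big(\sigma\sqrt{LP}+\sigma^2L\big).
$$
For example, $\sigma\av{u^{p+1}}=\Err$ by the Cauchy--Schwarz inequality. We claim that
\begin{equation}\label{claim}
J_i\le\frac{\kappa}{\frac34-\varepsilon}\,P+\Err\qquad\mbox{for }i=1,\ldots,m.
\end{equation}

\medskip

\emph{Step 2: Proof of \eqref{claim} for a discrete direction $i$.} Let $v(x)=u(x+\delta_i)$. On $X^i$, where $v>0$, define
$$
r=u/v,\qquad S=u+v,\qquad\Psi=\psi(r)+\varepsilon\chi(r),
$$
and let $T,B,E$ be as in Lemma~\ref{two} with $a=u$, $b=v$. Note that $r$, $\Psi$ and $B$ vanish on $X^i\setminus X$. Both $u$ and $v$ solve the equation in $X$, so
\begin{equation}\label{picone}
\sum_{j=1}^m\Gamma_j=\av{B\Psi},\qquad\mbox{where }\ \Gamma_j=\av{(u\Delta_jv-v\Delta_ju)\Psi}.
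\end{equation}

If $j$ is continuous, put $W_j=v\partial_ju-u\partial_jv$. Then $u\Delta_jv-v\Delta_ju=-\partial_jW_j$ and $W_j=v^2\partial_jr=S^2\partial_j(\chi(r))$. Since $\psi$ is increasing and $\Psi$ is bounded,
$$
W_j\,\partial_j(\Psi\eta)\ge\Big(\varepsilon\frac{W_j^2}{S^2}-C\sigma|W_j|\Big)\eta\ge-C\sigma^2S^2\eta .
$$
We integrate by parts along each line in direction $j$. There are no boundary terms, since $W_j$ is bounded and vanishes at $x_j=0$ if $j\in I$. This gives $\Gamma_j\ge-C\sigma^2L$.

If $j$ is discrete, let a superscript $+$ denote evaluation at $x+\delta_j$, and put
$$
W_j=u^+v-uv^+=vv^+(r^+-r)=SS^+\big(\chi(r^+)-\chi(r)\big).
$$
Then $h_j^2(u\Delta_jv-v\Delta_ju)(x)=W_j(x-\delta_j)-W_j(x)$. On $X^j\setminus X$ we have $u^+v-uv^+=0$ if $j\ne i$, and $\Psi=0$ if $j=i$. So \eqref{parts} gives
$$
h_j^2\Gamma_j=\int W_j(\Psi^+\eta^+-\Psi\eta),
$$
where the integral is over $X$ for $j\neq i$ and over $X^i$ for $j=i$. The integrand is at least
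$$
W_j\big(\psi(r^+)-\psi(r)\big)\eta^++\Big(\varepsilon\frac{W_j^2}{SS^+}-C\sigma|W_j|\Big)\eta^+ .
$$
The first term is non-negative and the second is at least $-C\sigma^2SS^+\eta^+$. Again $\Gamma_j\ge-C\sigma^2L$.

For $j=i$ we keep the first term. Here $u^+=v$, and so $W_i=(u^+)^2(1-r/r^+)$. Put $d(x)=\psi(r(x))-\psi(r(x-\delta_i))$ for $x\in X$. Lemma~\ref{two}(i) gives $h_i^2\Gamma_i\ge\av{u^2d^2}-C\sigma^2L$. Inserting these bounds in \eqref{picone} and using $(ud/h_i-\kappa h_iu^p)^2\ge0$, we obtain
\begin{equation}\label{key}
2\kappa\av{u^{p+1}d}-\kappa^2h_i^2P\le h_i^{-2}\av{u^2d^2}\le\av{B\Psi}+\Err .
\end{equation}
Next we sum by parts in direction $i$ and replace $\eta^+$ by $\eta$, at a cost of at most $C\sigma\av{u^{p+1}}$:
\begin{align*}
\av{u^{p+1}d}&=\int_{X^i}\psi(r)\big(u^{p+1}\eta-v^{p+1}\eta^+\big)=\int_{X^i}T\psi(r)\eta+\Err,\\
h_i^2J_i&=\int_{X^i}(u-v)\big(u^p\eta-v^p\eta^+\big)=\int_{X^i}E\eta+\Err,\\
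0&=\int_{X^i}\big(u^{p+1}\eta-v^{p+1}\eta^+\big)=\int_{X^i}T\eta+\Err .
\end{align*}
By the first line, \eqref{key} becomes
$$
\int_{X^i}\big[(2\kappa T-B)\psi(r)-\varepsilon B\chi(r)\big]\eta\le\kappa^2h_i^2P+\Err .
$$
By Lemma~\ref{two}(ii) and (iii) the bracket is at least $\kappa(\frac34-\varepsilon)E+\kappa(\frac34-\frac\varepsilon2)T$. The second and third lines now give \eqref{claim}.

\medskip

\emph{Step 3: Proof of \eqref{claim} for a continuous direction $i$.} This time we define on $X$
$$
v=\partial_iu,\qquad S=\sqrt{u^2+\varepsilon^2v^2},\qquad\theta=\arctan\frac{\varepsilon v}u-\frac\pi2\in(-\pi,0).
$$
Testing the equation with $u\eta$ and using that $u$ is bounded gives $\av{v^2}\le CL$. Hence $\av{S^2}\le CL$. Since $-\Delta_hv=pu^{p-1}v$ in $X$,
\begin{equation}\label{picone2}
\sum_{j=1}^m\Gamma_j=(p-1)\av{u^pv\theta},\qquad\mbox{where }\ \Gamma_j=\av{(v\Delta_ju-u\Delta_jv)\theta}.
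\end{equation}
For continuous $j$ put $W_j=u\partial_jv-v\partial_ju$. Then $v\Delta_ju-u\Delta_jv=-\partial_jW_j$ and $W_j\partial_j\theta=\varepsilon W_j^2/S^2$. For discrete $j$ put $W_j=uv^+-vu^+$. Then $h_j^2(v\Delta_ju-u\Delta_jv)(x)=W_j(x-\delta_j)-W_j(x)$. Moreover $\varepsilon W_j=SS^+\sin(\theta^+-\theta)$ with $|\theta^+-\theta|<\pi$, so that $W_j(\theta^+-\theta)\ge\varepsilon W_j^2/(SS^+)$.

There are again no boundary terms. For $j\in I\setminus\{i\}$ we have $u=v=0$, and so $W_j=0$, at $x_j=0$. If $i\in I$, then $W_i\theta\to0$ as $x_i\downarrow0$ along each line. Indeed, either $v$ has a positive limit and $\theta\to0$, or $v\to0$ and $W_i\to0$. Arguing as in Step 2 we find $\Gamma_j\ge-C\sigma^2L$ for all $j$, and
$$
\Gamma_i\ge\varepsilon(1-\varepsilon)A-C\sigma^2L,\qquad\mbox{where }\ A=\av{W_i^2/S^2}.
$$
Let $N=\av{u^{p-1}v^2}$. Integration by parts gives $\av{u^pv}=\Err$, and we have $v\arctan(\varepsilon v/u)\le\varepsilon v^2/u$. Thus \eqref{picone2} yields
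\begin{equation}\label{upper}
(1-\varepsilon)A\le(p-1)N+\Err .
\end{equation}
Since $\sigma\av{u^p|v|}=\Err$, another integration by parts gives $J_i=pN+\Err$. Therefore $-\av{u^{p-1}W_i}=J_i+N=(p+1)N+\Err$. From $(W_i/S+\kappa u^{p-1}S)^2\ge0$ we get
$$
A\ge2(p-1)N-\kappa^2\big(P+\varepsilon^2\|u\|_\infty^{p-1}N\big)+\Err .
$$
Together with \eqref{upper} and \eqref{eps} this gives $\kappa pN\le\kappa^2P+\Err$. So $J_i\le\kappa P+\Err$, which implies \eqref{claim}.

\medskip

\emph{Step 4: Conclusion.} We sum \eqref{claim} over $i$. Since $m\kappa<\frac34-\varepsilon$, it follows that $P\le C(\sigma\sqrt{LP}+\sigma^2L)$, and hence $P\le C\sigma^2L$. By H\"older's inequality $L\le P^{1/p}\av{1}^{1-1/p}$, and $\av1\le C\sigma^{-m}$. Consequently
$$
\int_Xu^{2p}\eta\le C\sigma^{\frac{2p}{p-1}-m}.
$$
Here $\frac{2p}{p-1}=1+\frac1\kappa>m$. Letting $\sigma\to0$ gives $u=0$ in $X$, a contradiction.
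\end{proof}

\noindent
{\it Proof of Theorem~\ref{main}:} We use the rescaling method of \cite{GS} and pass to subsequences without comment. Suppose that $u_k$ are non-negative solutions on meshes $h^k$ with $M_k=\|u_k\|_\infty=u_k(x^k)\to\infty$ and $x^k\to x^*\in\overline\Omega$. Extend $u_k$ to $\R^n_{h^k}$ by repeated odd reflection in the faces of $\Omega$. Then $-\Delta_{h^k}u_k$ is the corresponding odd extension of $f(x,u_k)$, with value $0$ on the reflecting hyperplanes.

Let $\mu_k=(Q(x^*)M_k^{p-1})^{-1/2}$, so that $\mu_k\to0$. We may assume that
$$
H_i^k:=\frac{h_i^k}{\mu_k}\to H_i\in[0,\infty],\qquad\frac{\dist(x_i^k,\{a_i,b_i\})}{\mu_k}\to d_i\in[H_i,\infty].
$$
Put $I=\{i:d_i<\infty\}$. After reflecting coordinates we have $x_i^k\to a_i$ for $i\in I$. Let $z_i^k=a_i$ for $i\in I$ and $z_i^k=x_i^k$ otherwise, and define
$$
w_k(y)=M_k^{-1}u_k(z^k+\mu_ky),\qquad y\in\R^n_{H^k}.
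$$
Then $|w_k|\le1$ and $w_k$ is odd in $y_i$ for $i\in I$. The points $y^k=(x^k-z^k)/\mu_k$ are bounded, and $w_k(y^k)=1$.

By (i) and (ii), $|f(x,s)|\le C(1+s^p)$, so $\|\Delta_{H^k}w_k\|_\infty\le C$. The same hypotheses give $f(x,M_kt)/M_k^p-Q(x)t^p\to0$ uniformly in $x\in\Omega$ and $t\in[0,1]$. If $y$ ranges over a bounded set with $y_i>0$ for $i\in I$, then for large $k$ the points $z^k+\mu_ky$ lie in $\Omega$, and they tend to $x^*$. On such a set $w_k\ge0$ for large $k$. Using oddness, we conclude that
\begin{equation}\label{approx}
\Delta_{H^k}w_k+|w_k|^{p-1}w_k\to0\quad\mbox{uniformly on bounded sets.}
\end{equation}

If $H_i=\infty$, then $i\notin I$, $y_i^k=0$ and $\|\Delta_iw_k\|_\infty\le4(H_i^k)^{-2}\to0$. By \eqref{approx} at $y^k$, this cannot happen for all $i$. Relabel the coordinates so that $H_i<\infty$ exactly for $i\le m$, and restrict $w_k$ to $y_{m+1}=\ldots=y_n=0$. Then \eqref{approx} remains true with the Laplacian in the first $m$ variables.

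By Lemma~\ref{lip} the multilinear interpolants of these restrictions are uniformly Lipschitz on $\R^m$. So they converge locally uniformly to a continuous function $w$ with $|w|\le1$. Let $H=(H_1,\ldots,H_m)$. Fix the integers $y_i/H_i^k$ in the directions with $H_i>0$. Multiply \eqref{approx} by a smooth compactly supported function of the remaining variables, sum by parts, and pass to the limit in the Riemann sums. This shows that $-\Delta_Hw=|w|^{p-1}w$ in $\R^m_H$ in the sense of Theorem~\ref{liouville}. Also, $w$ is odd in $y_i$ for $i\in I$ and non-negative in $X$. Hence $w=0$ on $\R^m_H$. But $(y_1^k,\ldots,y^k_m)$ converges to a point of $\R^m_H$ at which $w=1$, a contradiction. \qed

\section{General case}

\noindent
{\it Proof of Theorem~\ref{general}(a):} Let $F=f(\cdot,u)$. As in \cite{BT} and \cite{MRV}, testing \eqref{basic} with $\phi$ gives
$$
\lambda_{1,h}\|u\|_{1,\phi}=\|F\|_{1,\phi}\ge\lambda\|u\|_{1,\phi}-C_1|\Omega|.
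$$
Hence $\|F\|_{1,\phi}\le C_1\lambda_1|\Omega|/(\lambda-\lambda_1)$. Now \eqref{lin1} yields $\|u\|_\infty^{p^*}\le\Lambda(C_2\|u\|_\infty^{p^*}+C_3)$, and the claim follows. \qed

\medskip

\noindent
{\it Proof of Theorem~\ref{general}(b):} We use meshes with all sizes equal to a number $h\le\frac13$, and we fix $q\in(1,p^*)$. Starting from $f_0=0$ and $s_0=1$, we construct
$$
f_j(s)=f_{j-1}(s)+c_j\big(s-\tfrac34s_j\big)_+
$$
with $s_j\ge2s_{j-1}$, $c_j\ge1$ and $f_j(s)-f_{j-1}(s)\le2^{-j}\omega(s)s^{p^*}$. At the same time we construct a positive solution $u_j$ for the nonlinearity $f_j$, on a mesh of size at most $1/j$, with $\|u_j\|_\infty=s_j$. Then $f=\lim f_j$ has all the required properties, because $f=f_j$ on $[0,s_j]$.

Suppose that $g=f_{j-1}$ is given. It is Lipschitz and vanishes on $[0,1]$, so $g(s)\le K\min\{s,s^q\}$ for some $K>0$. Choose $R,m>0$, independent of $h$, with $C_q(KR^q+m\pi^n)\le R$. Let $\xi=(h,\ldots,h)$, and let $F$ equal $mh^{-2n}$ at $\xi$ and $0$ elsewhere. Then $\|F\|_{1,\phi}\le m\pi^n$. By \eqref{lin2} the map $u\mapsto\G(g(u)+F)$ sends $\{u\ge0:\|u\|_{q,\phi}\le R\}$ into itself. Brouwer's theorem gives a fixed point
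$$
u=\G g(u)+z,\qquad z=\G F>0.
$$
The equation at $\xi$ shows that $s_j:=\|u\|_\infty\ge mh^{2-2n}/(2n)$, which tends to infinity as $h\to0$. By \eqref{lin1} we have $\|\G g(u)\|_\infty^{p^*}\le Ks_j(KR^q)^{1/(n-1)}$. So $\|\G g(u)\|_\infty\le\frac14s_j$ for small $h$.

By the maximum principle, the maximum $b$ of $z$ on $\Omega_h\setminus\{\xi\}$ is attained at a neighbour of $\xi$. At least $n-1$ neighbours of that point lie on $\partial\Omega_h$, so $2nb\le z(\xi)+nb$. Thus $b\le z(\xi)/n\le\frac12s_j$. It follows that $u\le\frac34s_j$ away from $\xi$, that $u(\xi)=s_j$, and that $z(\xi)\ge\frac34s_j$. With $c_j=4mh^{-2n}/s_j$ we therefore have $F=c_j(u-\frac34s_j)_+$. Hence $u_j=u$ solves the problem with nonlinearity $f_j$.

Finally, $mh^{-2n}=-\Delta_hz(\xi)\ge nh^{-2}z(\xi)$ gives $c_j\ge3nh^{-2}\ge1$. The lower bound on $s_j$ gives $c_j\le4(2n)^{p^*}(s_j/m)^{p^*-1}$. So $f_j-f_{j-1}\le C(n,m)s^{p^*}$, and this difference vanishes for $s\le\frac34s_j$. Since $\omega(s)\to\infty$, all requirements are met for small $h$. \qed

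\section{Blow-up for pure powers}

We concentrate a solution at the mesh point next to a corner. A normalized fixed point map of the kind below was used by Chen and Jia \cite{CJ} on $\Z^n$ and on half-lattices for sufficiently large exponents. An explicit supersolution lets us specify the exponents. In this section $\Delta$ is the Laplacian of $\Z^n$ and $\xi=(1,\ldots,1)$.

\begin{lemma}[Supersolution]\label{super}
Let $n=2$, $p\ge5$ or $n=3$, $p\ge3$. There is $U:\N^n\to(0,1]$, extended by zero to $\Z^n$, with $U(\xi)=1$ and $-\Delta U\ge2nU^p$ in $\N^n\setminus\{\xi\}$.
\end{lemma}

\begin{proof}
For $x\ne\xi$ let $s=x_1+\ldots+x_n$ and $U(x)=x_1\cdots x_n\,g(s)$, where
$$
g(s)=\frac9{(s+2)(s^2-1)}\ \ (n=2),\qquad g(s)=\frac{168}{(s+3)(s^2-1)(s^2-4)}\ \ (n=3).
$$
The estimates below show that $U\le1$, so it suffices to take $p=5$ and $p=3$ respectively.

Let $s=n+1$. For $n=2$ we have $U=\frac9{20}$ and $-\Delta U=\frac1{10}>4U^5$. For $n=3$ we have $U=\frac4{15}$ and $-\Delta U=\frac{17}{120}>6U^3$.

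Let $s\ge n+2$ and write $g_\pm=g(s\pm1)$. Using $g_->g_+$ and $\sum_ix_i^{-1}\ge n^2/s$, we compute
\begin{align*}
\frac{-\Delta U}{x_1\cdots x_n}&=n(2g-g_+-g_-)+(g_--g_+)\sum_i\frac1{x_i}\\
&\ge\frac ns\big(2sg-(s+n)g_+-(s-n)g_-\big)=\frac{2n^3g}{s^2(s+n+1)}.
\end{align*}
It remains to check that $s^2(s+n+1)U^{p-1}\le n^2$. We use $U\le(s/n)^ng(s)$. For $n=2$ this gives $U\le\frac{12}{5(s+2)}$, and the claim follows from $(\frac{12}5)^4<36$ and $9s^2(s+3)\le(s+2)^4$. For $n=3$,
$$
s\sqrt{s+4}\,U\le\frac{168}{27}\cdot\frac{s^4}{(s^2-1)(s^2-4)}\cdot\frac{\sqrt{s+4}}{s+3}.
$$
The right-hand side decreases in $s$ and equals $\frac{625}{216}<3$ at $s=5$.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{blowup}:} Let $\G$ refer to the box $(0,N)^n$ with unit mesh. On the compact convex set $\mathcal K=\{v:0\le v\le U,\ v(\xi)=1\}$ of functions on this box define
$$
\mathcal Tv=\mu(v)\,\G(v^p),\qquad\mu(v)=1/\G(v^p)(\xi).
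$$
The equation for $\G(v^p)$ at $\xi$ gives $\mu(v)\le2n$. Hence $-\Delta\mathcal Tv\le2nU^p\le-\Delta U$ away from $\xi$, while $\mathcal Tv\le U$ at $\xi$ and on the boundary. By the maximum principle $\mathcal T$ maps $\mathcal K$ into itself, so it has a fixed point $v>0$. This function solves $-\Delta v=\mu v^p$, and $\mu=-\Delta v(\xi)\ge n$ because $v\le1$. The required solution is $u(x)=(\mu N^2)^{1/(p-1)}v(Nx)$. \qed

\section{Open problems and extensions}

\begin{itemize}
\item[(i)] What is the infimum of the exponents $p>1$ for which the a priori bound fails for $f=s^p$ on the unit cube? By Theorems \ref{main} and \ref{blowup} it lies in $[\frac{11}5,5]$ for $n=2$ and in $[\frac53,3]$ for $n=3$.
\item[(ii)] Is there a version of Theorem~\ref{blowup} with an explicit exponent below $\frac{n+2}{n-2}$ in every dimension?
\item[(iii)] Does Theorem~\ref{main} hold for domains with re-entrant corners? Our proof uses that the limit domain is mapped into itself by a translation along each axis.
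\end{itemize}

\section*{Appendix}

\noindent
{\it Proof of Lemma~\ref{two}:} (i) It suffices to treat $r<s$, since $1-s/r\le r/s-1$ for $r>s$. If $s\le1$, integrate $\psi'\le1/s$ over $[r,s]$. If $r\ge1$, integrate $\psi'(t)=t^{-5}\le r/t^2$. If $r<1<s$, the claim is Young's inequality $r/s\le\frac34r^{4/3}+\frac14s^{-4}$.

\medskip

Parts (ii) and (iii) are immediate if $a=0$ or $a=b$. Otherwise we may assume by homogeneity that $a=e^z$, $b=e^{-z}$ with $z\ne0$. Put $r=a/b=e^{2z}$. Then
\begin{gather*}
T=2\sinh((p+1)z),\qquad B=2\sinh((p-1)z),\\
E=2\cosh((p+1)z)-2\cosh((p-1)z).
\end{gather*}
Define
$$
\gamma=\frac ET=\frac2{\coth z+\coth pz},\qquad\rho=\frac B{\kappa T}.
$$
As functions of $z$, $\gamma$ is odd and $\rho$ is even. We first show that for $z>0$
\begin{equation}\label{hyp}
\tanh z\le\gamma\le\gamma|_{p=3}\le\tanh2z,\qquad\frac1{\cosh2z}\le\rho\le1-\frac23\gamma^2 .
\end{equation}
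The first chain holds because $\coth$ is decreasing and convex on $(0,\infty)$. Next, $\ell(t)=\log(\sinh t/t)$ is increasing and convex for $t>0$, and $\log\rho=\ell((p-1)z)-\ell((p+1)z)$. So $\rho<1$ and $\rho$ decreases in $p$. Its value at $p=3$ is $1/\cosh2z$.

The last inequality in \eqref{hyp} says that $T-B/\kappa\ge\frac23E^2/T$. Both sides tend to $0$ as $z\to0$, and differentiation in $z$ gives
\begin{align*}
(T-B/\kappa)'&=(p+1)E,\\
(E^2/T)'&=(p+1)E\,\big[2-2\kappa^2\rho-\gamma\coth((p+1)z)\big].
\end{align*}
With $\alpha=\tanh z$ and $\beta=\tanh pz$ we have $\kappa\rho=\frac{\beta-\alpha}{\beta+\alpha}$ and
$$
\gamma\coth((p+1)z)=\frac{2\alpha\beta(1+\alpha\beta)}{(\alpha+\beta)^2}\ge\frac{1-\kappa^2\rho^2}2 .
$$
Since $0<\rho<1$, the square bracket is at most $\frac32$. This proves \eqref{hyp}.

\medskip

(ii) Let $z>0$. We must show $(2-\rho)\frac43\psi(r)\ge1+\gamma$. From $\gamma\le\tanh2z$ we get $r^{-2}\le\frac{1-\gamma}{1+\gamma}$, and hence $\frac43\psi(r)\ge1+\frac{4\gamma}{3(1+\gamma)^2}$. Also $2-\rho\ge1+\frac23\gamma^2$. Now
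$$
\Big(1+\frac23\gamma^2\Big)\Big(1+\frac{4\gamma}{3(1+\gamma)^2}\Big)-(1+\gamma)
=\frac{\gamma\,\big[3(1-2\gamma)^2+\gamma^2(6\gamma-1)\big]}{9(1+\gamma)^2}.
$$
The square bracket is non-negative for $\gamma\ge\frac16$, and it is at least $\frac43-\frac1{36}$ for $0<\gamma\le\frac16$.

Let $z<0$. Then $T<0$ and $r<1$, and we must show $(2-\rho)r^{4/3}\le1+\gamma$. By \eqref{hyp} and parity,
$$
2-\rho\le\frac{2(1-r+r^2)}{1+r^2},\qquad1+\gamma\ge1+\gamma|_{p=3}=\frac{r(1+r+2r^2)}{(1+r)(1+r^2)}.
$$
So it suffices to prove $1+r+2r^2-2r^{1/3}(1+r^3)\ge0$. With $r=t^3$ the left-hand side equals
$$
(1-t)\big[1-t-t^2+2t^6(1+t+t^2+t^3)\big].
$$
For $t\le\frac35$ we have $1-t-t^2>0$. For $\frac35\le t<1$ we use $1+t+t^2+t^3\ge2$, $4t^6\ge2t^3-\frac14$ and $t\le t^2+\frac14$. These show that the square bracket is at least $\frac12-2t^2(1-t)\ge\frac12-\frac8{27}>0$.

\medskip

(iii) Let $\tau=\tanh z$, so that $\chi(r)=\frac12(1+\tau)$. By \eqref{hyp}, $0\le1-\rho\le\frac{2\tau^2}{1+\tau^2}\le|\tau|\le|\gamma|$. Therefore
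$$
B\chi(r)-\frac\kappa2T=\frac\kappa2T(\rho-1+\rho\tau)\le\kappa|T||\gamma|=\kappa E .
$$
\qed

\medskip

\noindent
{\it Proof of Lemma~\ref{lip}:} Let $K=\|w-\Delta_hw\|_\infty$. By translation it suffices to estimate $D_i^+w(0)$. Put $t=x_i-h_i/2$ and let $\bar x$ be the mirror image of $x$ in the hyperplane $t=0$. Define $\nu>0$ by $2\sinh(\nu h_i/2)=h_i$. The function $Z(t)=1-e^{-\nu t}/\cosh(\nu h_i/2)$ satisfies $Z-\Delta_hZ=1$ and $Z(\pm h_i/2)=\pm\tanh(\nu h_i/2)$. For either choice of sign,
$$
\zeta(x)=K\sign(t)Z(|t|)\pm\tfrac12\big(w(x)-w(\bar x)\big)
$$
is therefore bounded, odd in $t$, and satisfies $\zeta-\Delta_h\zeta\ge0$ for $t>0$.

Suppose that $\inf_{t>0}\zeta=-b<0$. At a point with $t>0$ and $\zeta(x)<0$, the value of $\zeta$ at every neighbour is at least $-b$; at the possible neighbour $\bar x$ it is even positive. Hence $(1+c)\zeta(x)\ge-cb$ with $c=2\sum_jh_j^{-2}$, which contradicts the definition of $b$. So $\zeta(\delta_i)\ge0$ for both signs, that is,
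$$
|w(\delta_i)-w(0)|\le2K\tanh(\nu h_i/2)\le Kh_i .
$$
\qed

\medskip

\noindent
{\it Proof of Lemma~\ref{linear}:} Let $F\not\equiv0$. We have $\G F=\int_0^\infty P_tF\,dt$, where $P_t=e^{t\Delta_h}$ is the Dirichlet heat semigroup. It preserves positivity, and
$$
\|P_tF\|_\infty\le\|F\|_\infty,\qquad\|P_tF\|_{1,\phi}=e^{-\lambda_{1,h}t}\|F\|_{1,\phi}.
$$
Its kernel with respect to the weight $\h$ is a product of one-dimensional kernels. By \eqref{eig} and $|\sin ky|\le k|\sin y|$, the kernel on $(0,L)$ satisfies
$$
\frac2L\sum_ke^{-\nu_kt}\sin\frac{k\pi x}L\sin\frac{k\pi y}L
\le\frac2L\sin\frac{\pi y}L\sum_{k\ge1}ke^{-4k^2t/L^2}\le\frac L{2t}\sin\frac{\pi y}L .
$$
In the last step we used $ke^{-\alpha k^2}\le\int_{(k-1)^2}^{k^2}e^{-\alpha s}\,ds$. Hence $\|P_tF\|_\infty\le(2t)^{-n}A$ with $A=|\Omega|\,\|F\|_{1,\phi}$, and
$$
\|\G F\|_\infty\le\int_0^\infty\min\big\{\|F\|_\infty,(2t)^{-n}A\big\}\,dt=\frac n{2(n-1)}\|F\|_\infty^{1-1/n}A^{1/n}.
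$$
This implies \eqref{lin1}. Furthermore,
$$
\|P_tF\|_{q,\phi}\le\|P_tF\|_{1,\phi}^{1/q}\|P_tF\|_\infty^{1-1/q}\le e^{-4\lambda_1t/(\pi^2q)}\big(|\Omega|(2t)^{-n}\big)^{1-1/q}\|F\|_{1,\phi}.
$$
For $q<p^*$ we have $n(1-1/q)<1$, and integration in $t$ gives \eqref{lin2}. \qed

\end{document}
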